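# An elementary proof of the wavenumber-explicit $L^2\to H^1$ bounds on the acoustic layer operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the bounds of Galkowski and Spence on the Helmholtz single- and double-layer operators from $L^2(\partial\Omega)$ to $H^1(\partial\Omega)$, for piecewise smooth, piecewise curved, and smooth strictly convex boundaries. The proof uses no microlocal calculus. It includes the restriction estimates and the bounds for convex obstacles, both of which the original proof quotes. The main tools are a Wronskian identity and a Rellich identity. The same argument removes the factor $\log k$ from the bounds for general piecewise smooth boundaries.

**Keywords:** Helmholtz equation, boundary integral operator, high frequency, restriction estimate, Rellich identity.

**AMS Subject Classifications:** 31B10, 35J05, 42B20, 65R20

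## 1 Introduction

### 1.1 Statement of the main results

Let $d\in\{2,3\}$ and
$$\Phi_k(z):=\frac i4H_0^{(1)}(k|z|)\quad(d=2),\qquad \Phi_k(z):=\frac{e^{ik|z|}}{4\pi|z|}\quad(d=3).$$
Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz open set with boundary $\Gamma$ and outward unit normal $n$. The single-layer, double-layer, and adjoint double-layer operators $S_k,D_k,D_k'$ are the integral operators on $\Gamma$ with respective kernels
$$\Phi_k(x-y),\qquad \partial_{n(y)}\Phi_k(x-y),\qquad \partial_{n(x)}\Phi_k(x-y).$$

**Definition 1.1 (Piecewise smooth, piecewise curved).** The boundary $\Gamma$ is *piecewise smooth* if it is a finite union of compact subsets $\Gamma_i$ of smooth embedded hypersurfaces $\widetilde\Gamma_i$. It is *piecewise curved* if, in addition, the second fundamental form of $\widetilde\Gamma_i$ is definite at every point of $\Gamma_i$.

The $\Gamma_i$ correspond to the closures of the pieces in [8], and the $\widetilde\Gamma_i$ to their extensions. We do not need the conditions imposed there on the edges of the pieces, or that the exterior of $\Omega$ be connected.

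We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $k$ (and, later, of the scale $\rho$), and $a\sim b$ if also $b\lesssim a$.

**Theorem 1.2 (Galkowski and Spence [8, Theorem 1.5]).** *Fix $k_0>1$ in (a) and (b), and $k_0>0$ in (c). The following bounds hold for $k\ge k_0$, with all norms taken from $L^2(\Gamma)$ to $H^1(\Gamma)$.*

*(a) If $\Gamma$ is piecewise smooth, then $\|S_k\|\lesssim k^{1/2}\log k$. If it is piecewise curved, then $\|S_k\|\lesssim k^{1/3}\log k$.*

*(b) If $\Gamma$ is piecewise smooth and $C^{2,\alpha}$ for some $\alpha>0$, then $\|D_k\|+\|D_k'\|\lesssim k^{5/4}\log k$. If it is also piecewise curved, then $\|D_k\|+\|D_k'\|\lesssim k^{7/6}\log k$.*

*(c) If $\Omega$ is convex and $\Gamma$ is $C^\infty$ with definite second fundamental form, then $\|S_k\|\lesssim k^{1/3}$ and $\|D_k\|+\|D_k'\|\lesssim k$.*

A small addition to the proof gives the following improvement.

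**Theorem 1.3 (Bounds without the logarithm).** *The first bound in (a) and the first bound in (b) hold without the factor $\log k$.*

**Remark 1.4 (Sharpness).** The powers of $k$ in Theorem 1.2 cannot be lowered; see [8, §3] and [9, Appendix A]. Galkowski and Smith [7] expected the logarithm in their $L^2\to L^2$ bounds on $S_k$ to be unnecessary, and removed it from the general bound when $d=2$.

**Remark 1.5 (Comparison to the previous proof).** The proof in [8] is the only one we know of. It has three components.

1. It quotes restriction estimates for quasimodes and their normal derivatives; see [1, 2, 10, 15, 16].
2. It splits the free resolvent by frequency. The low frequencies require a singular integral across $|\xi|=k$ and negative-order Sobolev spaces on the pieces of $\Gamma$. The high frequencies require a pseudodifferential parametrix.
3. It takes Part (c) from [5, Chapter 4], which rests on a semiclassical Melrose–Taylor parametrix.

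Here §2.3 proves the restriction estimates, §2.2 and §2.4 replace the second component, and §2.5 replaces the third. The results we quote are the classical ones listed in §2.1.

**Remark 1.6 (The idea behind the proof).** We split the kernels into pieces where $|x-y|\sim\rho$, with $\rho$ dyadic and $k^{-1}\le\rho\lesssim1$. A Wronskian identity writes $\Phi_k$ in terms of $\operatorname{Im}\Phi_k$ with non-oscillating coefficients. Each piece therefore factors through plane waves of the single wavenumber $k$, on which a derivative costs a factor $k$. There are $O(\log k)$ pieces, and this gives (a) and (b).

One energy inequality (Lemma 2.2) controls normal derivatives. It also gives the gain from curvature: a chord of length $\rho$ meets a strictly convex surface at an angle $\sim\rho$, so the normal derivative of a piece behaves like $k\rho$ times that piece. Different $\rho$ give different angles, which makes the pieces almost orthogonal and leads to (c).

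### 1.2 Motivation for a simpler proof

Theorem 1.2 quantifies the smoothing properties of the operators in the standard second-kind integral equations for sound-soft scattering. It is an input to the $k$-explicit analysis of Galerkin boundary element methods in [6]. The proof below uses only tools of classical analysis, and so is accessible to readers coming from that application.

### 1.3 Discussion of the proof in the context of earlier work

Several of the ideas are borrowed.

1. Bounding layer operators by restriction estimates is due to Galkowski and Smith [7]; see [9, Appendix A] for $D_k$. Han and Tacy [9] cut the kernel at distance $k^{-1}$ and treat the remainder as a quasimode. The comparison with $k=1$ is from [8].
2. The estimates in Proposition 2.6 are known [1, 2, 10, 12, 15, 16]. Using $TT^*$ with a dyadic decomposition follows Burq, Gérard, and Tzvetkov [1]. Freezing one variable, as in Lemma 2.4, is a standard use of Hörmander's estimate [11].
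3. Lemma 2.2 follows the plan of Christianson, Hassell, and Toth [2], who combine a Rellich identity with a bound on tangential frequencies above $k$. They obtain that bound by second microlocalisation; we obtain it from an ordinary differential equation.

We have not found in the literature the Wronskian factorisation of §2.4, the energy proof of Lemma 2.5, or the argument of §2.5.

### 1.4 Outline of the paper

Section 2 contains the proof of Theorem 1.2, and Section 3 that of Theorem 1.3.

## 2 Proof of Theorem 1.2

We use the norm $\|u\|_{H^1_k}^2:=\|u\|_{L^2(\Gamma)}^2+k^{-2}\|\nabla_\Gamma u\|_{L^2(\Gamma)}^2$, where $\nabla_\Gamma$ is the surface gradient. Let $\beta=1/6$ if $\Gamma$ is piecewise curved, and $\beta=1/4$ otherwise. Since $\|u\|_{H^1}\lesssim k\|u\|_{H^1_k}$, it suffices to prove
$$\|S_k\|_{L^2\to H^1_k}\lesssim k^{2\beta-1}\log k,\qquad \|D_k\|_{L^2\to H^1_k}+\|D'_k\|_{L^2\to H^1_k}\lesssim k^{\beta}\log k \tag{2.1}$$
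in cases (a) and (b) respectively, and
$$\|S_k\|_{L^2\to H^1_k}\lesssim k^{-2/3},\qquad \|D_k\|_{L^2\to H^1_k}+\|D'_k\|_{L^2\to H^1_k}\lesssim 1 \tag{2.2}$$
in case (c).

### 2.1 Preliminaries

Besides Schur's test, we use four standard facts.

**(P1) The fundamental solution** [4, Chapter 10]. Write $\Phi_k(z)=k^{d-2}\Phi(k|z|)$. Call $b$ a *symbol* if $|b^{(j)}(r)|\le C_jr^{-j}$ for all $r\ge1$ and $j\ge0$. Each of $\Phi,\Phi',\Phi''$ equals $e^{ir}r^{-(d-1)/2}$ times a symbol. With $\kappa=1/(8\pi)$ for $d=2$ and $\kappa=1/(16\pi^2)$ for $d=3$,
$$\operatorname{Im}\Phi_k(z)=\kappa k^{d-2}\int_{\mathbb S^{d-1}}e^{ik\omega\cdot z}\,d\omega,\qquad \operatorname{Im}\big(\overline\Phi\,\Phi'\big)(r)=\kappa r^{1-d}. \tag{2.3}$$
Let $\Phi_0$ be the Laplace fundamental solution. Then $\Phi_1-\Phi_0$ is a smooth function plus a smooth multiple of $|z|^2\log|z|$ if $d=2$, or of $|z|$ if $d=3$. By scaling,
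$$|\nabla^\ell(\Phi_k-\Phi_0)(z)|\lesssim k^{\ell-1/2}|z|^{3/2-d}\qquad(\ell=1,2,\quad k|z|\lesssim1). \tag{2.4}$$

**(P2) Mapping properties at a fixed wavenumber.** The operator $S_1:L^2(\Gamma)\to H^1(\Gamma)$ is bounded if $\Gamma$ is Lipschitz [17]. So are $D_1$ and $D_1'$ if $\Gamma$ is $C^{2,\alpha}$; see [13, Theorem 4.2] and [3, Theorem 3.6].

**(P3) Nondegenerate oscillatory integrals** [11], [14, Chapter IX, §1]. Let $\Psi$ (real) and $a$ lie in bounded subsets of $C^\infty$ and $C_c^\infty$ of a product of balls in $\mathbb R^m\times\mathbb R^m$, with $|\det\partial_X\partial_Y\Psi|$ bounded below. Then the operator with kernel $e^{i\lambda\Psi(X,Y)}a(X,Y)$ has norm $O(\lambda^{-m/2})$ on $L^2(\mathbb R^m)$, uniformly.

**(P4) The Cotlar–Stein lemma** [14, Chapter VII, §2]. If finitely many operators satisfy $\|B_i^*B_j\|+\|B_iB_j^*\|\lesssim4^{-|i-j|}$, then $\|\sum_j B_j\|\lesssim1$.

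### 2.2 The dyadic decomposition

Let $A_k$ be one of $S_k,D_k,D_k'$, and let $K_k$ be its kernel. Put $j=0$ for $S_k$. For the other two operators put $j=1$ and assume that $\Gamma$ is $C^{2,\alpha}$.

By (2.4),
$$|\nabla_{\Gamma,x}(K_k-K_1)|\lesssim k^{j+1/2}|x-y|^{3/2-d}\qquad\text{when }k|x-y|\lesssim1. \tag{2.5}$$
The difference $K_k-K_1$ is bounded, and continuous if $d=2$, so it can be differentiated under the integral sign. By (P2) and Schur's test, $A_k:L^2\to H^1$ is therefore uniformly bounded for $k$ in compact subsets of $(0,\infty)$. *From now on we assume that $k$ is large.*

Fix a real $\chi\in C_c^\infty(\{|z|<2\})$ equal to $1$ for $|z|\le1$, and put $\psi(z):=\chi(z)-\chi(2z)$. Then
$$A_k=A^{\rm near}+\sum_{\rho}A^\rho,\qquad \rho\in\{2/k,\,4/k,\,8/k,\dots\},\quad \rho\le2\operatorname{diam}\Gamma, \tag{2.6}$$
where $A^{\rm near}$ has kernel $\chi(k(x-y))K_k$ and $A^\rho$ has kernel $\psi((x-y)/\rho)K_k$.

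Multiplying a kernel by such a cutoff costs only a constant. To see this, let $c\in C_c^\infty(\mathbb R^d)$ and write $c(z)=\int\hat c(\xi)e^{i\xi\cdot z}d\xi$. For a bounded operator $A$ on $L^2(\Gamma)$, define
$$A[c,\rho]:=\int\hat c(\xi)\,e^{i\xi\cdot x/\rho}\,A\,e^{-i\xi\cdot x/\rho}\,d\xi .$$
If $A$ has a weakly singular kernel $K$, then $A[c,\rho]$ has kernel $c((x-y)/\rho)K$. For $\rho\ge1/k$, multiplication by $e^{i\xi\cdot x/\rho}$ has norm $1$ on $L^2$ and at most $1+|\xi|$ on $H^1_k$. Hence, uniformly for $c$ in bounded subsets of $C_c^\infty$,
$$\|A[c,\rho]\|_{L^2\to H}\lesssim\|A\|_{L^2\to H},\qquad H=L^2\text{ or }H^1_k. \tag{2.7}$$

**Lemma 2.1 (The part near the diagonal).** $\|A^{\rm near}\|_{L^2\to H^1_k}\lesssim k^{j-1}$.

*Proof.* By Schur's test, a kernel supported in $|x-y|\le2/k$ and bounded by $|x-y|^{3/2-d}$ gives an operator of norm $O(k^{-1/2})$ on $L^2(\Gamma)$. On this set $|K_k|\lesssim k^{-1/2}|x-y|^{3/2-d}$, where for $j=1$ we use $|n\cdot(x-y)|\lesssim|x-y|^2$. Thus $\|A^{\rm near}\|_{L^2\to L^2}\lesssim k^{-1}$.

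Now write $K_k=K_1+(K_k-K_1)$. By the product rule, $\nabla_\Gamma A^{\rm near}$ is the sum of $(\nabla_\Gamma A_1)[\chi,1/k]$ and the operator with kernel
$$K_k\,\nabla_{\Gamma,x}\big(\chi(k(x-y))\big)+\chi(k(x-y))\,\nabla_{\Gamma,x}(K_k-K_1).$$
The first operator has norm $O(1)$, by (P2) and (2.7). The displayed kernel is $O(k^{j+1/2}|x-y|^{3/2-d})$, by the bound on $K_k$ and (2.5), so the second has norm $O(k^j)$. ∎

### 2.3 Restriction estimates

In this subsection $\Sigma$ is a *closed hypersurface*, meaning the boundary of a bounded $C^\infty$ domain, with outward normal $n$. We call it *strictly convex* if it is as in Theorem 1.2(c). In a fixed thin collar of $\Sigma$ we use normal coordinates $x=p+tn(p)$ with $p\in\Sigma$. We put
$$P:=\Delta+k^2,\qquad Q:=\Delta_\Sigma+k^2,$$
where $\Delta_\Sigma$ is the Laplace–Beltrami operator.

#### 2.3.1 An energy inequality

**Lemma 2.2 (Normal derivatives).** *If $v$ is smooth and compactly supported in the collar, then*
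$$\|\partial_nv\|_{L^2(\Sigma)}^2\lesssim k^2\|v\|^2+k^{-2/3}\|Pv\|^2+\|Pv\|\,\|\partial_tv\|,$$
*where the norms on the right are in $L^2(\mathbb R^d)$.*

*Proof.* Let $N:=k\|v\|+k^{-1/3}\|Pv\|$. Then
$$\|\nabla^2v\|=\|\Delta v\|\le kN,\qquad \|\nabla v\|^2\le\|v\|\,\|\Delta v\|\le N^2 .$$
Integrating the Rellich identity
$$\operatorname{div}\Big(2\operatorname{Re}(\partial_t\bar v\,\nabla v)+(k^2|v|^2-|\nabla v|^2)\nabla t\Big)=2\operatorname{Re}(\partial_t\bar v\,Pv)+O\big(|\nabla v|^2+k^2|v|^2\big)$$
over $\{t<0\}$ gives
$$\|\partial_nv\|^2_{L^2(\Sigma)}+\langle Qv,v\rangle_{L^2(\Sigma)}\lesssim N^2+\|Pv\|\,\|\partial_tv\|.$$
It remains to show that $-\langle Qv,v\rangle_{L^2(\Sigma)}\lesssim N^2$.

Regard $v$ as a function of $t$ with values in $L^2(\Sigma)$, and put $F:=(\partial_t^2+Q)v$. The second-order coefficients of $P$ and $\partial_t^2+Q$ agree at $t=0$, so
$$|F|\lesssim|Pv|+|\nabla v|+|t|\,|\nabla^2v| .$$
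Let $\delta:=k^{-2/3}$, and let $\Pi$ be the spectral projection onto $\{Q<0\}$. On the range of $\Pi$, let $\Lambda:=(\delta^{-2}-Q)^{1/2}\ge\delta^{-1}$. Then $(\Lambda^2-\partial_t^2)\Pi v=\Pi(\delta^{-2}v-F)$. Since $v$ has compact support in $t$, solving this equation in each eigenspace of $Q$ gives
$$\Lambda\Pi v(0)=\frac12\int e^{-|t|\Lambda}\,\Pi\big(\delta^{-2}v(t)-F(t)\big)\,dt .$$
By $\|e^{-|t|\Lambda}\|\le e^{-|t|/\delta}$ and the Cauchy–Schwarz inequality,
$$\|\Lambda\Pi v(0)\|_{L^2(\Sigma)}\lesssim\delta^{1/2}\big(\delta^{-2}\|v\|+\|Pv\|+\|\nabla v\|\big)+\delta^{3/2}\|\nabla^2v\|\lesssim N .$$
This finishes the proof, because $-\langle Qv,v\rangle_{L^2(\Sigma)}\le\|\Lambda\Pi v(0)\|_{L^2(\Sigma)}^2$. ∎

#### 2.3.2 Bounds at a single scale

From now on $r:=|x-y|$ and $k^{-1}\le\rho\lesssim1$. We write $\|\cdot\|_{Z\to Z'}$ for the norm from $L^2(Z)$ to $L^2(Z')$.

**Definition 2.3 (Amplitudes).** Let $Z$ be $\mathbb R^d$ or $\Sigma$. An *amplitude* on $Z$ at scale $\rho$ is a smooth function $a$ on $Z\times Z$, supported where $r\sim\rho$, whose derivatives of each order $\ell\ge0$ are $O(\rho^{-\ell})$. We denote by $T_a$ the operator with kernel
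$$k^{d-2}(k\rho)^{-(d-1)/2}\,e^{ikr}a(x,y).$$

Amplitudes may depend on $k$ and $\rho$, but their bounds are uniform. Each estimate below uses only finitely many of these bounds. By (P1), the piece $S^\rho$ of the single-layer operator on $\Sigma$ has the form $T_a$.

**Lemma 2.4 (Bounds without curvature).** *For amplitudes on $\mathbb R^d$, $\|T_a\|_{\mathbb R^d\to\mathbb R^d}\lesssim\rho/k$. There is $\rho_0=\rho_0(\Sigma)>0$ such that, for amplitudes on $\Sigma$ with $\rho\le\rho_0$, $\|T_a\|_{\Sigma\to\Sigma}\lesssim(\rho/k)^{1/2}$.*

*Proof.* Let $m=\dim Z$. Take a partition of unity at scale $\varepsilon\rho$, with $\varepsilon$ small and fixed. The kernel links each element of the partition to boundedly many others. We may therefore assume that $a$ is supported in a product of two balls of radius $\varepsilon\rho$ at distance $\sim\rho$.

Use Euclidean coordinates $\rho X,\rho Y\in\mathbb R^m$ for $x,y$, with the first axis through both centres. If $Z=\Sigma$, these are graph coordinates over the tangent plane at one of the centres. The phase becomes $k\rho\Psi$. Here $\Psi=|X-Y|$ if $Z=\mathbb R^d$, and $\Psi=|X-Y|+O(\rho^2)$ in every $C^\ell$ norm if $Z=\Sigma$.

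Freeze $X_1$ and $Y_1$. For small $\varepsilon$ and $\rho_0$, the mixed Hessian of $\Psi$ in the other $m-1$ variables is close to $-|X-Y|^{-1}I$. So (P3) gives the bound $(k\rho)^{-(m-1)/2}$ in those variables; if $m=1$ this bound is trivial. Integrating over the bounded ranges of $X_1,Y_1$ and undoing the scaling, we obtain
$$\|T_a\|_{Z\to Z}\lesssim k^{d-2}(k\rho)^{-(d-1)/2}\,\rho^m\,(k\rho)^{-(m-1)/2}.$$
Now take $m=d$ and $m=d-1$. ∎

**Lemma 2.5 (The gain from curvature).** *If $\Sigma$ is strictly convex and $\rho\ge k^{-1/3}$, then $\|T_a\|_{\Sigma\to\Sigma}\lesssim(k\rho)^{-1}$.*

*Proof.* We thicken $\Sigma$ to the layer $U:=\{|t|<\varepsilon\rho^2\}$, with $\varepsilon$ small and fixed. We then use Lemma 2.2 to restrict to $\Sigma$ one variable at a time.

Write $x=p+tn(p)$ and $y=q+t'n(q)$, and work on the part of $U\times U$ where $|p-q|\sim\rho$. Call a function *regular* if it is uniformly bounded together with each of its iterated derivatives under $\rho\nabla_p$, $\rho\nabla_q$, $\rho^2\partial_t$, and $\rho^2\partial_{t'}$. A *layer amplitude* is a regular function with compact support in this set. Every amplitude on $\Sigma$ is the restriction of a layer amplitude. For a layer amplitude $b$ we define $T_b$ by the same kernel as before.

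The function $n(p)\cdot(p-q)$ vanishes to second order on the diagonal, and it is $\sim|p-q|^2$ by strict convexity. Hence, for small $\varepsilon$, the functions $r/\rho$ and
$$\mu:=\frac{\partial_tr}{\rho}=\frac{n(p)\cdot(p-q)+t-t'\,n(p)\cdot n(q)}{\rho\,r} \tag{2.8}$$
are regular and have regular reciprocals.

*Step 1: $\|T_b\|_{U\to U}\lesssim\rho/k$ for all layer amplitudes $b$.* Fourier inversion in $(t,t')/\rho^2$ gives
$$b=\iint e^{i\tau t/\rho^2}e^{i\tau't'/\rho^2}\,b_{\tau,\tau'}(p,q)\,d\tau\,d\tau',$$
where the functions $(1+|\tau|+|\tau'|)^3b_{\tau,\tau'}$ are amplitudes on $\Sigma$, uniformly in $\tau,\tau'$. Multiplying them by narrow cutoffs in $t/\rho$ and $t'/\rho$, equal to $1$ on $U$, turns them into amplitudes on $\mathbb R^d$. Each exponential has modulus one and depends on only one of $x,y$. The claim therefore follows from Lemma 2.4.

*Step 2: Let $Z$ be $U$ or $\Sigma$. If $\|T_b\|_{Z\to U}\lesssim M$ for all layer amplitudes $b$, then $\|T_a\|_{Z\to\Sigma}\lesssim M/\rho$ for all layer amplitudes $a$.* Differentiating in $x$, we have
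$$\partial_t(e^{ikr}b)=k\rho\,e^{ikr}\Big[i\mu b+\frac{\partial_tb}{k\rho}\Big],$$
$$P(e^{ikr}b)=\frac k\rho\,e^{ikr}\Big[2i\rho\,\nabla r\cdot\nabla b+i(d-1)\frac\rho r\,b+\frac\rho k\Delta b\Big].$$
Both brackets are layer amplitudes. Indeed, $\rho^2\partial_tb$ and $\rho^4\Delta b$ are layer amplitudes, $k\rho^3\ge1$, and the normal contribution to $\rho\nabla r\cdot\nabla b$ is $\mu\rho^2\partial_tb$.

Thus, if $\|f\|_{L^2(Z)}=1$, the function $v:=T_bf\in C_c^\infty(U)$ satisfies
$$\|v\|\lesssim M,\qquad\|\partial_tv\|\lesssim k\rho M,\qquad\|Pv\|\lesssim kM/\rho .$$
Since $\rho\ge k^{-1/3}$, Lemma 2.2 gives $\|\partial_nv\|_{L^2(\Sigma)}\lesssim kM$.

Given $a$, let $b$ be $(a/(i\mu))|_{t=0}$ multiplied by a cutoff in $t/\rho^2$ that equals $1$ near $0$. At $t=0$ we then have $\partial_tb=0$ and $i\mu b=a$. Hence $\partial_nv=k\rho\,T_af$ on $\Sigma$, which proves the claim.

*Step 3.* Steps 1 and 2 give $\|T_b\|_{U\to\Sigma}\lesssim k^{-1}$. The class of layer amplitudes is symmetric in $x$ and $y$, so transposition gives $\|T_b\|_{\Sigma\to U}\lesssim k^{-1}$. Step 2 with $Z=\Sigma$ completes the proof. ∎

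Consequently, if $\Sigma$ is strictly convex and $a_\rho$ is an amplitude at each dyadic scale $\rho$, then
$$\sum_\rho\|T_{a_\rho}\|_{\Sigma\to\Sigma}\lesssim\sum_{\rho<k^{-1/3}}(\rho/k)^{1/2}+\sum_{\rho\ge k^{-1/3}}(k\rho)^{-1}\lesssim k^{-2/3}. \tag{2.9}$$

#### 2.3.3 Superpositions of plane waves

For $g\in L^2(\mathbb S^{d-1})$, let
$$Eg(x):=(\kappa k^{d-2})^{1/2}\int_{\mathbb S^{d-1}}e^{ik\omega\cdot x}g(\omega)\,d\omega .$$
By (2.3), $EE^*$ has kernel $\operatorname{Im}\Phi_k(x-y)$. Also $PEg=0$ and $k^{-1}\partial_\ell Eg=iE(\omega_\ell g)$.

**Proposition 2.6 (Restriction estimates).** *Let $\Gamma$ be piecewise smooth. Then $\|Eg\|_{H^1_k}\lesssim k^{\beta-1/2}\|g\|$. If $\Gamma$ is also $C^2$, then $\|\partial_nEg\|_{H^1_k}\lesssim k^{1/2}\|g\|$.*

*Proof.* It suffices to prove both bounds in $L^2(\Gamma)$, because
$$|k^{-1}\nabla_\Gamma Eg|\le\sum_\ell|E(\omega_\ell g)|,\qquad|k^{-1}\nabla_\Gamma\partial_nEg|\lesssim\sum_\ell\big(|\partial_nE(\omega_\ell g)|+|E(\omega_\ell g)|\big). \tag{2.10}$$

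Near each point of $\Gamma_i$, the hypersurface $\widetilde\Gamma_i$ coincides with a closed hypersurface $\Sigma$. In the curved case $\Sigma$ can be taken strictly convex, as follows. Write $\widetilde\Gamma_i$ locally as the graph of $h$, and take an ellipsoid that is locally the graph of a function $h_0$ with the same 2-jet at $0$. Replace $h_0$ by $h_0+\chi(\cdot/\varepsilon)(h-h_0)$. This is an $O(\varepsilon)$ perturbation in $C^2$, so it preserves strict convexity for small $\varepsilon$.

By compactness, it is therefore enough to prove the $L^2$ bounds on a set $V\subset\Sigma$ with $2\operatorname{diam}V\le\rho_0(\Sigma)$.

Taking the imaginary part of a kernel does not increase the operator norm. Hence the norm of $EE^*$ on $L^2(V)$ is at most that of the single-layer operator of $\Sigma$, cut down to $V$. By (2.6) and Lemmas 2.1 and 2.4,
$$\|E\|^2_{\mathbb S^{d-1}\to V}\lesssim k^{-1}+\sum_{\rho\le2\operatorname{diam}V}(\rho/k)^{1/2}\lesssim k^{-1}+\Big(\frac{\operatorname{diam}V}{k}\Big)^{1/2}. \tag{2.11}$$
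This gives the first bound with $\beta=1/4$. In the curved case, using (2.9) for the sum gives it with $\beta=1/6$.

For the second bound, split $g$ into finitely many parts, each supported where $\pm\omega_\ell\ge d^{-1/2}$ for some $\ell$ and some sign. Plancherel's theorem on the hyperplanes $x_\ell=\text{const}$ then shows that $\|Eg\|_{L^2(B)}\lesssim k^{-1/2}\|g\|$ for every fixed ball $B$. Let $v$ be $Eg$ multiplied by a fixed cutoff, supported in the collar and equal to $1$ near $\Sigma$. Then
$$\|v\|\lesssim k^{-1/2}\|g\|,\qquad\|\nabla v\|+\|Pv\|\lesssim k^{1/2}\|g\|,$$
and Lemma 2.2 gives $\|\partial_nEg\|_{L^2(\Sigma)}\lesssim k^{1/2}\|g\|$. ∎

### 2.4 Proof of Parts (a) and (b)

Let $F$ be $\Phi$ or $\Phi'$. In both cases $\operatorname{Im}(\overline FF')=\kappa r^{1-d}$. For $\Phi$ this is (2.3), and for $\Phi'$ it follows from the equation $\Phi''=-\Phi-(d-1)\Phi'/r$.

Multiplying the identity $\operatorname{Im}(\overline FF')=\overline F\operatorname{Im}F'-\overline{F'}\operatorname{Im}F$ by $\kappa^{-1}r^{d-1}F$ gives
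$$F=b_0\operatorname{Im}F+b_1\operatorname{Im}F',\qquad b_0:=-\kappa^{-1}r^{d-1}F\overline{F'},\quad b_1:=\kappa^{-1}r^{d-1}|F|^2 .$$
The factors $e^{\pm ir}$ cancel in $b_0$ and $b_1$, so both are symbols by (P1).

Let $G$ be $\Phi_k$ (with $F=\Phi$) or a component of $\nabla\Phi_k$ (with $F=\Phi'$). Along each ray from the origin, $G(z)$ is a real constant times $F(k|z|)$. Therefore
$$G(z)=b_0(k|z|)\operatorname{Im}G(z)+b_1(k|z|)\,\frac z{|z|}\cdot k^{-1}\nabla\operatorname{Im}G(z).$$
Multiply this by $\psi(z/\rho)$, put $z=x-y$, and insert the plane-wave formula (2.3). With the convention $\omega_0:=1$, we obtain the factorisation
$$A^\rho=\sum_{\ell=0}^d\big(E_1\,\omega_\ell\,E_2^*\big)[c_\ell,\rho]. \tag{2.12}$$
Here $(E_1,E_2)$ is $(E,E)$ for $S_k$, $(E,\partial_nE)$ for $D_k$, and $(\partial_nE,E)$ for $D_k'$. The cutoffs are
$$c_0(z)=\psi(z)\,b_0(k\rho|z|),\qquad c_\ell(z)=i\psi(z)\,b_1(k\rho|z|)\,z_\ell/|z|\quad(1\le\ell\le d).$$
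They lie in a bounded subset of $C_c^\infty$, because $b_0$ and $b_1$ are symbols.

By (2.7) and Proposition 2.6,
$$\|S^\rho\|_{L^2\to H^1_k}\lesssim k^{2\beta-1},\qquad\|D^\rho\|_{L^2\to H^1_k}+\|(D')^\rho\|_{L^2\to H^1_k}\lesssim k^\beta .$$
Summing over the $O(\log k)$ values of $\rho$ and adding the bound of Lemma 2.1 proves (2.1). ∎

### 2.5 Proof of Part (c)

Now $\Gamma=\Sigma$ is strictly convex, and $S^\rho$ has the form $T_a$. The functions $n(x)\cdot(x-y)$ and $n(y)\cdot(x-y)$ vanish to second order on the diagonal. By (P1), $D^\rho$ and $(D')^\rho$ therefore have the form
$$B_a:=k\rho\,T_a .$$
Each component of $k^{-1}\nabla_\Gamma T_a$ is again of the form $T_{a'}$. In view of Lemma 2.1, it thus suffices to show that, for arbitrary amplitudes $a_\rho$,
$$\Big\|\sum_\rho T_{a_\rho}\Big\|\lesssim k^{-2/3},\qquad\Big\|\sum_\rho B_{a_\rho}\Big\|\lesssim1,$$
where the norms are now from $L^2(\Gamma)$ to itself.

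The first bound is (2.9). In the second, Lemma 2.4 shows that the scales $\rho<k^{-1/3}$ contribute at most a constant times $\sum_{\rho<k^{-1/3}}(k\rho^3)^{1/2}\lesssim1$. For $\rho\ge k^{-1/3}$, Lemma 2.5 gives $\|B_a\|\lesssim1$. We show that these remaining terms are almost orthogonal.

By (2.8), $1-|\nabla_\Gamma r|^2=\rho^2\mu^2$ on $\Gamma\times\Gamma$. With $Q$ acting in $x$, it follows that
$$Q(e^{ikr}a)=e^{ikr}\Big((k\rho)^2\mu^2a+2ik\nabla_\Gamma r\cdot\nabla_\Gamma a+ik\,a\,\Delta_\Gamma r+\Delta_\Gamma a\Big).$$
The last three terms are $k/\rho$ times an amplitude. Applying this formula to $a$ and to the amplitude $a/\mu^2$, and using Lemma 2.5, we obtain
$$\|QB_a\|\lesssim(k\rho)^2,\qquad\big\|B_a-(k\rho)^{-2}QB_{a/\mu^2}\big\|\lesssim(k\rho^3)^{-1}.$$

Let $k^{-1/3}\le\sigma\le\rho$. Since $Q$ is symmetric,
$$\|B_{a_\sigma}^*B_{a_\rho}\|\lesssim(k\rho)^{-2}\big\|(QB_{a_\sigma})^*B_{a_\rho/\mu^2}\big\|+\frac1{k\rho^3}\lesssim\Big(\frac\sigma\rho\Big)^2+\Big(\frac\sigma\rho\Big)^3 .$$
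The transpose of $B_a$ is of the same form, so the same bound holds for $B_{a_\sigma}B_{a_\rho}^*$. Now (P4) bounds the sum, and (2.2) follows. ∎

## 3 Removing the logarithm: proof of Theorem 1.3

Let $B$ be a ball of radius $\sim\rho$. Applying (2.11) to the sets $V\cap B$, and then using (2.10), gives
$$\|Eg\|_{H^1_k(\Gamma\cap B)}\lesssim(\rho/k)^{1/4}\|g\|, \tag{3.1}$$
where the norm on the left is defined by integrating over $\Gamma\cap B$ only.

Tile $\mathbb R^d$ by cubes of side $\rho$. If $f$ is supported in one cube, then $f$ and $A^\rho f$ are supported in a concentric ball $B$ of radius $\sim\rho$. These balls have bounded overlap, so
$$\|A^\rho\|_{L^2\to H^1_k}\lesssim\sup_B\|A^\rho\|_{L^2(\Gamma\cap B)\to H^1_k(\Gamma\cap B)} .$$

The proof of (2.7) involves only multiplication operators, so it applies to these local norms too. In (2.12) we now use (3.1) for each factor $E$, and Proposition 2.6 for each factor $\partial_nE$. This gives
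$$\|S^\rho\|_{L^2\to H^1_k}\lesssim(\rho/k)^{1/2},\qquad\|D^\rho\|_{L^2\to H^1_k}+\|(D')^\rho\|_{L^2\to H^1_k}\lesssim(k\rho)^{1/4}.$$
The sums over dyadic $\rho\lesssim1$ are geometric, and are $O(k^{-1/2})$ and $O(k^{1/4})$ respectively. Adding the bound of Lemma 2.1 and using $\|u\|_{H^1}\lesssim k\|u\|_{H^1_k}$ completes the proof. ∎
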